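\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\bP{\mathbf P}
\def\bQ{\mathbf Q}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Supp}{Supp}
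\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[An exact Born--Oppenheimer reduction]{An exact Born--Oppenheimer reduction for polyatomic molecular resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reduce the Coulomb Hamiltonian of a molecule with any number of nuclei, at any energy below the ionisation threshold, to a finite matrix of smooth semiclassical pseudodifferential operators in the nuclear variables. The reduction is exact and preserves resonances with their multiplicities. It leaves no singular term at nuclear collisions, and needs no gap or non-degeneracy condition on the electronic levels. For the undistorted Hamiltonian we also obtain an exact unitary equivalence with an energy-independent effective Hamiltonian, and we show that this fails above the threshold.
\end{abstract}

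\maketitle

\section{Introduction}

We study the Born--Oppenheimer reduction of a molecule with Coulomb interactions, at all energies where it cannot lose an electron. The molecule may dissociate at such energies, so resonances have to be taken into account.

Born and Oppenheimer \cite{BoOp} proposed to eliminate the electronic variables by using the smallness of the ratio $h^2$ of electronic to nuclear masses. For bound states of Coulomb systems, this was justified in \cite{CDS,Ha} for two nuclei and in \cite{KMSW} in general. For the time evolution, Martinez and Sordoni \cite{MaSo1} obtained a pseudodifferential effective Hamiltonian with an error $\cO(\la t\ra h^\infty)$, as long as the nuclei stay in a region free of collisions where the electronic spectrum has a gap. We refer to \cite{Je} for a survey.

Resonances of diatomic molecules were treated by Martinez and Messirdi \cite{MaMe}, after a modification of the Hamiltonian near the nuclear collision. The result closest to ours is Theorem 4.1 of Martinez and Sordoni \cite{MaSo2}, which concerns the true Hamiltonian. It has three limitations. First, there are only two nuclei. Second, the $N$ electronic levels that are kept must be separated from the rest of the spectrum everywhere, and from each other at infinity; this already excludes ${\rm H}_2^+$. Third, the effective Hamiltonian is not pseudodifferential: it contains a singular term near the collision and a further remainder $\cO(h^\infty)$.

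Here we remove all three limitations. For any molecule and any energy below its ionisation threshold $\Sigma$, the resonances are exactly the characteristic values of a matrix operator
$$
F_\mu(z)=K_\mu+\cM_\mu(x)+h\sum_kA_{k,\mu}(x)hD_{x_k}+h^2\Op_h(b_{\mu,z}).
$$
In this formula $K_\mu$ is the distorted kinetic energy of the nuclei, and $\cM_\mu$ reproduces the low electronic levels. The matrices $\cM_\mu$, $A_{k,\mu}$ and the symbol $b_{\mu,z}$ are bounded with all their derivatives, collisions included, and $b_{\mu,z}$ has a complete expansion in $h$. Exponential weights are allowed as in \cite{MaSo2}, and for two nuclei the matrices have the least possible size. Without distortion we can also remove the dependence on $z$: below any $\lambda_0<\Sigma$, the molecular Hamiltonian is unitarily equivalent, with no error term, to the corresponding part of a selfadjoint operator of the same form. This is false for $\lambda_0>\Sigma$. We do not obtain a $z$-independent operator for complex $\mu$.

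Several of our tools come from earlier work. Grushin problems are used as in \cite{KMSW,MaMe,MaSo2}. We differentiate along vector fields tangent to the collision planes, as in \cite{FHHS}; they generate the changes of variables of Hunziker \cite{Hu} on which \cite{KMSW,MaSo1} rest. Redundant frames have been used in place of eigenbases for Bloch electrons, see \cite{CMM,CHP}. Eigenvectors are rotated towards auxiliary vectors outside the region of interest in \cite[Lemma 1.1]{KMSW} and \cite[Chapter 3]{MaSo1}. The new point is to let the angle of rotation depend on the electronic \emph{energy}, and to rotate into added closed channels having the same levels in the transition range. This gives an exactly invariant trivial bundle, and deals with crossings and collisions at once.

Section \ref{s2} contains three abstract results, and Section \ref{s3} describes the model. In Section \ref{s4} we represent the electronic Hamiltonian by a smooth matrix. The reduction for resonances is proved in Section \ref{s5} (Theorem \ref{main}). The unitary equivalence and its sharpness are proved in Section \ref{s6} (Theorem \ref{unitary} and Proposition \ref{sharp}). Section \ref{s7} lists some consequences.

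\section{Three abstract results}\label{s2}

\subsection{Regular operators}
We write $D=-i\partial$, and $C_b^\infty$ for the smooth functions that are bounded with all their derivatives. Let $\cN^j$ be $H^j(\R^n;\C^N)$ with the norm $\|\la hD\ra^ju\|$, and $\cN:=\cN^0$. We denote by $\Op_h(b)=b(x,hD)$ the standard quantisation.

All our spaces are Sobolev-type Hilbert spaces of functions of $x\in\R^n$ and possibly of other variables, or finite direct sums of these. Test functions are dense, and the norms may depend on parameters. Each space comes with $n$ skew-symmetric first-order differential operators $Z_1,\dots,Z_n$ with real $C_b^\infty$ coefficients, the coefficients of $\partial_x$ depending on $x$ only. The groups $e^{tZ_k}$ and $e^{itx_k}$ are strongly continuous on it. On $\cN^j$ we always take $Z_k=\partial_{x_k}$.

\begin{definition}
An operator between two such spaces is \emph{regular} if it is bounded, together with each of its iterated commutators with the $Z_k$ and the $x_k/h$, uniformly in $h$ and in the other parameters. It is \emph{fibred} if it has the form $\int^\oplus A(x)\,dx$.
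\end{definition}

\begin{lemma}\label{reg}
{\rm (a)} Sums, products, adjoints and entire functions of regular operators are regular.

{\rm (b)} If $A$ is regular with a uniformly bounded inverse, then $A^{-1}$ is regular. If $A$ is regular and fibred, $\varphi\in C_b^\infty(\R^n)$, and $A(x)^{-1}$ is uniformly bounded within a fixed distance of $\Supp\varphi$, then $\varphi A^{-1}$ is regular.

{\rm (c)} A regular operator on $\cN$ equals $\Op_h(b)$ with $b$ bounded in $C_b^\infty(\R^{2n})$. If it is fibred, it is a matrix with entries in $C_b^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Let $Z$ be $Z_k$ or $ix_k/h$. On test functions,
$$
e^{tZ}Ae^{-tZ}-A=\int_0^te^{\tau Z}[Z,A]e^{-\tau Z}d\tau .
$$
Hence $[Z,A]$ is bounded if and only if $e^{tZ}Ae^{-tZ}$ is strongly $C^1$ in $t$. This justifies the Leibniz rule and the formula $[Z,A^{-1}]=-A^{-1}[Z,A]A^{-1}$. For fibred operators the latter is local in $x$, because $e^{tZ}$ sends fibres to fibres. Iteration gives (a) and (b), entire functions being treated by their power series. Part (c) is the semiclassical Beals theorem \cite[Chapter 8]{DiSj}.
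\end{proof}

\subsection{Correction of an almost isometry}
If $A=A_\mu$ is holomorphic in $\mu$ near $0$, we set $A^\dagger_\mu:=(A_{\bar\mu})^*$. When there is no $\mu$, this is the adjoint.

\begin{lemma}\label{corr}
There is an absolute constant $\eps_0>0$ with the following property. Let $a,a'$ be regular on a space $\cK$, with $a^\dagger=a$, $a'^\dagger=a'$, $aa'=a'a=a$ and $\|a\|\le2$. Let $J_1:\cK\to\cN$ be regular, and assume that
$$
R:=a'(J_1^\dagger J_1-1)a'\quad\text{satisfies}\quad\|R\|\le\eps_0 .
$$
Then there is a regular $S$, given by a convergent series of words in $a$ and $R$, such that $J:=J_1(1+aS)$ satisfies
\begin{equation}\label{iso}
A_1J^\dagger JA_2=A_1A_2\quad\text{whenever } A_1a=A_1 \text{ and } aA_2=A_2 .
\end{equation}
If $h^{-2}R$ is regular, so is $h^{-2}S$.
\end{lemma}

\begin{proof}
The equation
\begin{equation}\label{quad}
2S+Sa^2S+(1+Sa)R(1+aS)=0
\end{equation}
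has a unique formal solution $S=\sum_{r\ge1}S_r$ with $S_r$ homogeneous of degree $r$ in $R$. By induction, $S_r^\dagger=S_r$, and $S_r$ is a combination of words with $r$ letters $R$ and at most $2r-2$ letters $a$. The sum of the moduli of its coefficients is at most the $r$-th Taylor coefficient of the analytic solution of $2\sigma=\sigma^2+t(1+\sigma)^2$, $\sigma(0)=0$. It is thus at most $C_1^r$, for an absolute constant $C_1\geq1$.

A $k$-fold commutator of such a word has at most $(3r)^k$ terms. Each has norm at most $C_k'(4\eps_0)^r$, since all but $k$ of its letters are untouched. With $\eps_0=1/(8C_1)$, the series converges with all its commutators. The last assertion follows in the same way, by attaching $h^{-2}$ to one letter $R$ of each word.

Finally, $a'(1+aS)A_2=(1+aS)A_2$ and $A_1(1+Sa)a'=A_1(1+Sa)$. Therefore
$$
A_1J^\dagger JA_2=A_1(1+Sa)(1+R)(1+aS)A_2,
$$
and this equals $A_1A_2$ by (\ref{quad}).
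\end{proof}

\subsection{A Grushin problem}
Let $\cK^1\subset\cK^0\subset\cK^{-1}$, with embeddings of norm at most 1, where $\cK^{-1}$ is the dual of $\cK^1$. We consider regular operators
\begin{gather*}
P:\cK^1\to\cK^{-1},\quad P^\flat:\cN^1\to\cN^{-1},\quad T:\cN\to\cK^{-1},\quad T':\cK^1\to\cN,\\
w:\cN^j\to\cK^j,\quad w':\cK^j\to\cN^j\qquad(j=0,\pm1),
\end{gather*}
such that
\begin{equation}\label{inter}
w'w=1,\qquad Pw=wP^\flat+hT,\qquad w'P=P^\flat w'+hT' .
\end{equation}
We fix $c,C_0>0$ and consider the $z\in\C$ for which
\begin{equation}\label{coer}
\re\la(P+C_0ww'-z)u,u\ra\ge c\|u\|_{\cK^1}^2\qquad(u\in\cK^1).
\end{equation}

\begin{proposition}\label{grushin}
For $h$ small enough, independently of $z$, the operator
$$
\cG(z)=\begin{pmatrix}P-z&w\\ w'&0\end{pmatrix}:\cK^1\oplus\cN^{-1}\to\cK^{-1}\oplus\cN^1
$$
is invertible, and
$$
\cG(z)^{-1}=\begin{pmatrix}E&E_+\\ E_-&z-F(z)\end{pmatrix},\qquad F(z)=w'Pw-h^2T'ET,
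$$
with $E_+=w-hET$ and $E_-=w'-hT'E$. The operator $E=E(z):\cK^{-1}\to\cK^1$ is regular for $z$ bounded.
\end{proposition}

\begin{proof}
Let $(P-z)u+wu_-=f$ and $w'u=g$. Put $u_1=u-wg$ and $f_1=f-(P-z)wg$. Then $w'u_1=0$, and applying $w'$ to the first equation gives $u_-=w'f_1-hT'u_1$. Hence
$$
(P+C_0ww'-z)u_1=(1-ww')f_1+hwT'u_1 .
$$
For $h$ small, (\ref{coer}) gives $\|u_1\|_{\cK^1}\le C\|f_1\|_{\cK^{-1}}$. So $\cG(z)$ is bounded below, uniformly for $z$ bounded. Its adjoint satisfies the same hypotheses. Thus $\cG(z)$ is invertible, and the inverse is regular by Lemma \ref{reg}.

The formula for $u_-$ gives $E_-$. From $\cG^{-1}\cG=1$ we get $Ew=0$ and
\begin{equation}\label{left}
E(P-z)+E_+w'=1,\qquad E_-(P-z)+(z-F(z))w'=0 .
\end{equation}
Multiplying on the right by $w$ and using (\ref{inter}), we obtain $E_+$ and $F(z)$.
\end{proof}

\section{Polyatomic molecular resonances}\label{s3}

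\subsection{The model}
There are $m\ge2$ nuclei and $p\ge1$ electrons, and $n=3(m-1)$. The nuclei are at the points $X_1(x),\dots,X_m(x)$, where the $X_a:\R^n\to\R^3$ are linear and $X_a-X_b$ is onto for $a\ne b$. On $\cH:=L^2(\R^n;\cE)$ we consider
\begin{equation}\label{H}
\begin{split}
&H=-h^2\Delta_x+\nu h^2(D_{y_1}+\dots+D_{y_p})^2+Q(x),\qquad Q(x)=\tilde Q(x)+W(x),\\
&\tilde Q(x)=-\Delta_y+\sum_{j,a}\frac{\alpha_{ja}}{|y_j-X_a(x)|}+\sum_{j<k}\frac{\beta_{jk}}{|y_j-y_k|},\\
&W(x)=\sum_{a<b}\frac{\gamma_{ab}}{|X_a(x)-X_b(x)|},
\end{split}
\end{equation}
with real constants, $\nu\ge0$ and $\gamma_{ab}>0$. The electronic space $\cE$ is either $L^2(\R^{3p})$ or, if the constants do not depend on the labels of the electrons, the fermionic space $\bigwedge^pL^2(\R^3;\C^2)$.

In mass-weighted Jacobi coordinates, this is the molecular Hamiltonian with the centre of mass removed \cite[Section 3]{Je}. By the \emph{diatomic case} we mean $m=2$ and $X_a(x)=c_ax$ with $c_a\in\R$. The model of \cite{MaSo2} has $c_a=\pm1$ and $\nu=0$.

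For the distortion we take a smooth real vector field
$$
\mathbf v(x,y)=(v(x),\omega(x,y_1),\dots,\omega(x,y_p)),\qquad \omega(x,X_a(x))=X_a(v(x))\ \text{ for all } a,
$$
whose derivatives of every order $\ge1$ are bounded. Examples are the dilation $\mathbf v=(x,y)$ and the field used in \cite{MaSo2}. For small real $\mu$, let $U_\mu$ be the unitary operator induced by the diffeomorphism ${\rm id}+\mu\mathbf v$, and let $H_\mu=U_\mu HU_\mu^{-1}$.

Let $\ell$ denote any of the linear maps $y_j-X_a$, $y_j-y_k$, $X_a-X_b$. We call a vector field $\mathbf u$ \emph{tangent} if its derivatives of order $\ge1$ are bounded and $\ell(\mathbf u)=0$ on $\ker\ell$ for every $\ell$. Taylor's formula then gives
\begin{equation}\label{taylor}
\ell(\mathbf u(x,y))=B(x,y)\,\ell(x,y)
\end{equation}
with a $3\times3$ matrix $B\in C_b^\infty$. The field $\mathbf v$ is tangent, so the distortion changes $|\ell|^{-1}$ into
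$$
V_{\ell,\mu}=\big((\ell+\mu B\ell)\cdot(\ell+\mu B\ell)\big)^{-1/2}=|\ell|^{-1}(1+\cO(|\mu|)).
$$
Since $v$ does not depend on $y$, the operator $Q_\mu=U_\mu QU_\mu^{-1}$ is fibred, and
\begin{equation}\label{Hmu}
H_\mu=K_\mu+Q_\mu(x)+h^2\Big(L_0+\sum_{k=1}^nD_{x_k}L_k\Big),\qquad K_\mu:=hD_x\cdot g_\mu(x)hD_x .
\end{equation}
Here $g_\mu=(1+\mu\,dv)^{-1}\,{}^t(1+\mu\,dv)^{-1}$. The $L_k$ are $h$-independent differential operators in $y$ with coefficients in $C_b^\infty(\R^{n+3p})$, of order at most 2 for $k=0$ and at most 1 otherwise. For real $\mu$, $Q_\mu(x)$ is unitarily equivalent to $Q(x+\mu v(x))$.

These formulas extend holomorphically to small complex $\mu$. By Hardy's inequality,
\begin{equation}\label{forms}
\begin{split}
&Q(x)\ge-\tfrac12\Delta_y+W(x)-C,\\
&|\la(Q_\mu(x)-Q(x))u,u\ra|\le C|\mu|\,\la(1-\Delta_y+W(x))u,u\ra .
\end{split}
\end{equation}
The operator $H_\mu$ is associated with a closed sectorial form on $H^1$, and $H_\mu^\dagger=H_\mu$.

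\begin{definition}[\cite{Hu,MaSo2}]
The resonances of $H$ are the discrete eigenvalues $z$ of $H_\mu$, for small $\mu$ with $\im\mu>0$, such that $\re z>\inf\sigma_{\rm ess}(H)$.
\end{definition}

\subsection{The range of energies}
We set $\rho(x)=\min_{a\ne b}|X_a(x)-X_b(x)|$ and
$$
\Sigma(x):=\inf\sigma_{\rm ess}(Q(x))\quad(\rho(x)>0),\qquad\Sigma:=\inf_x\Sigma(x).
$$
We call $\Sigma$ the ionisation threshold. We fix a real function $\Lambda\in C_b^\infty(\R^n)$, a number $\delta>0$ and an integer $N_0\ge1$ such that
\begin{equation}\label{A}
\rank\one_{(-\infty,\Lambda(x)+\delta]}(Q(x))\le N_0\qquad\text{whenever }\rho(x)>0 .
\end{equation}
By the next proposition, $\delta$ and $N_0$ exist as soon as $\inf_x(\Sigma(x)-\Lambda(x))>0$. In particular they exist for \emph{every} constant $\Lambda<\Sigma$.

\begin{proposition}\label{finite}
For every $\eta>0$, the rank of $\one_{(-\infty,\Sigma(x)-\eta]}(Q(x))$ is bounded independently of $x$.
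\end{proposition}

\begin{proof}
We work with $\tilde Q(x)$ and $\tilde\Sigma(x)=\Sigma(x)-W(x)\le0$. Given $L\ge1$, let $I(y)$ be the set of electrons that cannot be joined to a nucleus by a chain of electrons with steps of length at most $3L$. Mollify the indicator functions of the sets $\{y:I(y)=I\}$, with the same mollifier supported in $|y_j|\le L$ for each electron. After normalisation we get functions $\theta_I$ with $\sum_I\theta_I^2=1$ and $|\nabla\theta_I|\le C/L$.

On $\Supp\theta_I$, the electrons of $I$ are at distance at least $L$ from all other particles. Also, $\theta_I$ is invariant under the permutations that preserve $I$. For $I\ne\emptyset$, the operator obtained from $\tilde Q(x)$ by dropping the interactions between $I$ and the rest is at least $\tilde\Sigma(x)$, on functions with the corresponding symmetry. This is part of the HVZ theorem \cite[Section XIII.5]{ReSi}. The IMS localisation formula and (\ref{forms}) now give
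$$
\la\tilde Q(x)u,u\ra\ge(\tilde\Sigma(x)-C/L)\|u\|^2+\tfrac12\|\nabla(\theta_\emptyset u)\|^2-C\|\theta_\emptyset u\|^2 .
$$
Fix $L>C/\eta$. Every $u\ne0$ in the spectral subspace satisfies $\|\nabla(\theta_\emptyset u)\|^2<2C\|\theta_\emptyset u\|^2$. So $\theta_\emptyset u\ne0$, and at least half of its Fourier mass lies in the ball of radius $2\sqrt C$. The rank is therefore at most twice the squared Hilbert--Schmidt norm of $\one_{\{|D_y|^2\le4C\}}\one_{\Supp\theta_\emptyset}$. This is bounded, because the volume of $\Supp\theta_\emptyset$ is bounded independently of $x$.
\end{proof}

The size $N$ of our matrices can be chosen in any of the following ways:
\begin{itemize}
\item[(N1)] $N=N_0+\lfloor n/2\rfloor$, with no further condition;
\item[(N2)] $N=N_0$, in the diatomic case with $\Lambda$ radial;
\item[(N3)] $N=N_0$, if the $N_0$ lowest eigenvalues of $\tilde Q(x)$ are separated from the rest of its spectrum, uniformly on $\R^n$.
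\end{itemize}

\subsection{Regularity of the Hamiltonian}
We put $q_\mu=Q_\mu-\Lambda$. By (\ref{forms}), there is $d>0$ such that $\re q_\mu(x)\ge\delta+1$ for $0<\rho(x)\le4d$ and $\mu$ small. Choose real $\zeta,\zeta_1\in C_b^\infty(\R^n)$ such that $\zeta=0$ for $\rho\le d$, $\zeta=1$ for $\rho\ge2d$, $\zeta_1=0$ for $\rho\le3d$, and $\zeta_1=1$ for $\rho\ge4d$. Choose a real $\kappa\in C_0^\infty(\R^3)$ supported in the open ball of radius $d$, with $\kappa(0)=1$. If $(e_k)$ is the canonical basis of $\R^n$, we set
$$
\mathbf u_k=\zeta(x)\Big(\partial_{x_k}+\sum_{j,a}\kappa(y_j-X_a(x))\,X_a(e_k)\cdot\nabla_{y_j}\Big),\qquad Z_k=\mathbf u_k+\tfrac12\,{\rm div}\,\mathbf u_k .
$$
Each $\mathbf u_k$ is tangent, since $\kappa(X_b-X_a)=0$ on $\Supp\zeta$ for $a\neq b$. For $\rho>2d$ we have $Z_k=\partial_{x_k}+Y_k$, where $Y_k$ is a first-order operator in $y$ with $C_b^\infty$ coefficients.

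We use these $Z_k$ on the following spaces. Let $\cE^1=\cE\cap H^1$, $\cE^0=\cE$, and let $\cE^{-1}$ be the dual of $\cE^1$. We set $\cF^j=L^2(\R^n;\cE^j)$. Let $\cH^0=\cH$, let $\cH^1$ be $\cH\cap H^1$ with the squared norm
$$
\|u\|^2+\|h\nabla_xu\|^2+\|\nabla_yu\|^2+\|W^{1/2}u\|^2,
$$
and let $\cH^{-1}$ be its dual. Thus $\cH^1\subset\cF^1\subset\cH\subset\cF^{-1}\subset\cH^{-1}$.

\begin{lemma}\label{Hreg}
{\rm (a)} $H_\mu:\cH^1\to\cH^{-1}$ and $\zeta Q_\mu:\cF^1\to\cF^{-1}$ are regular.

{\rm (b)} For $C$ large, $(q_0(x)+C)^{-1}$, extended by $0$ where $\rho=0$, is Lipschitz on $\R^n$ in operator norm.

{\rm (c)} For every open interval $I\subset(0,\delta)$ there are $t_0,\dots,t_{N_0}\in I$ and $\eta,r>0$ such that, on each ball of radius $r$, one of the $t_i$ satisfies $\dist(t_i,\sigma(q_0(x)))\ge\eta$ throughout. (The spectrum is taken to be empty where $\rho=0$.)
\end{lemma}

\begin{proof}
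(a) Commutation with $Z_k$ or $x_k/h$ preserves the differential operators of a given order in $D_y$, or in $(hD_x,D_y)$, with coefficients bounded in $C_b^\infty$. By (\ref{taylor}), the $\mathbf u_k$ preserve the functions of the form $\ell\cdot G\ell$ with $G\in C_b^\infty$. Hence every iterated derivative of $V_{\ell,\mu}$ along the $\mathbf u_k$ is $\cO(|\ell|^{-1})$. These are also the distributional derivatives, since the full gradient of each of them is $\cO(|\ell|^{-2}+|\ell|^{-1})$ and $\ker\ell$ has codimension 3. Finally, $|\ell|^{-1}\le C(1-\Delta_y+W)$, and $W$ is bounded on $\Supp\zeta$.

(b) By Hardy's inequality, $\tilde Q(x)$ is Lipschitz with values in $\cL(\cE^1,\cE^{-1})$. The resolvent is uniformly bounded from $\cE$ to $\cE^1$, and has norm at most $(1+W)^{-1}$ on $\cE$. Since $|\nabla W|=\cO(W^2)$, the resolvent identity gives the claim.

(c) Choose $N_0+1$ disjoint intervals $(t_i-2\eta,t_i+2\eta)\subset I$. By (\ref{A}), one of them is free of spectrum at the centre of the ball. Now apply (b).
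\end{proof}

We add $N$ auxiliary channels by setting $\hat\cF^j=\cF^j\oplus\cN$ and $\hat\cH^j=\cH^j\oplus\cN^j$. A \emph{section of order $j$} is an $h$-independent, fibred, regular operator $f:\cN\to\hat\cF^j$ whose first component vanishes for $\rho<4d$. Its commutators with the $Z_k$ are sections of order $j$. On the first component we have $\partial_{x_k}f=[Z_k,f]-Y_kf$. Therefore,
\begin{equation}\label{sec}
\text{if $f$ is a section of order $j\in\{0,1\}$, then $\partial_{x_k}f$ is one of order $j-1$.}
\end{equation}

\section{Smooth representation of the electronic Hamiltonian}\label{s4}

We put $\eps=\delta/8$, and often omit the index $\mu$.

\begin{theorem}\label{elec}
Assume (\ref{A}), and let $N$ be as in {\rm (N1)}, {\rm (N2)} or {\rm (N3)}. For small $\mu$, there are $N\times N$ matrices $\cM=\cM^\dagger$ and $\cM^\sharp=\cM^{\sharp\dagger}$ in $C_b^\infty(\R^n)$, and a section $w$ of order $1$, all holomorphic in $\mu$, such that $\bQ:=Q_\mu\oplus\cM^\sharp$ satisfies
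\begin{equation}\label{exact}
w^\dagger w=1,\qquad\bQ w=w\cM,\qquad w^\dagger\bQ=\cM w^\dagger .
\end{equation}
With $\Pi:=ww^\dagger$, there are $c,C_0>0$ such that
\begin{equation}\label{low}
\re\cM^\sharp\ge\Lambda+\frac\eps2,\qquad\re(\bQ+C_0\Pi)\ge\Lambda+\frac\eps2+c\big((-\Delta_y+W)\oplus0\big).
\end{equation}
For $\rho(x)>0$, the operators $Q_\mu(x)$ and $\cM_\mu(x)$ have the same spectrum in $\{\re\lambda\le\Lambda(x)\}$, with the same algebraic multiplicities.
\end{theorem}

\begin{proof}
Let $\Theta_t(x)=\one_{(-\infty,t]}(q_0(x))$. The rank of $\Theta_t(x)$ varies with $x$, and the first step is to embed all these ranges in one space $\C^N$.

\begin{lemma}\label{frame}
There is a bounded Lipschitz map $J_0:\R^n\to\cL(\cE,\C^N)$, vanishing for $\rho\le4d$, such that $J_0(x)$ is isometric on $\Ran\Theta_{6\eps}(x)$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to 1 on $(-\infty,6\eps]$ and to 0 on $[7\eps,\infty)$. Then $\chi(q_0(x))$ is a smooth function of the resolvent, so it is Lipschitz by Lemma \ref{Hreg}(b).

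\emph{Case} (N1). Choose disjoint open intervals $I_0>I_1>\dots>I_n$ in $(7\eps,8\eps)$, and divide $\R^n$ into small equal cubes. By Lemma \ref{Hreg}(c), each closed cell $\sigma$ of dimension $k$ has a number $t_\sigma\in I_k$ at distance at least $\eta$ from the spectrum of $q_0(x)$ for all $x\in\sigma$. On $\sigma$, the space $\Ran\Theta_{t_\sigma}(x)$ has a constant dimension $r_\sigma\le N_0$. It has a real orthonormal basis that is Lipschitz in $x$, uniformly in $\sigma$: project a basis chosen at one point, and orthonormalise. If $\tau$ is a proper face of $\sigma$, then $\Theta_{t_\sigma}\le\Theta_{t_\tau}$ on $\tau$.

We construct isometries $j_\sigma(x):\Ran\Theta_{t_\sigma}(x)\to\C^N$, $x\in\sigma$, by induction on $k$. They are arbitrary at the vertices. We require $j_\sigma(x)$ to be the restriction of $j_\tau(x)$ when $x$ lies in a face $\tau$. In the above basis, this prescribes a map from $\partial\sigma\simeq S^{k-1}$ to the Stiefel manifold of orthonormal $r_\sigma$-frames in $\C^N$. That manifold is $2(N-r_\sigma)$-connected \cite[\S25]{St}, and $2(N-r_\sigma)\ge n-1\ge k-1$. So the map extends to $\sigma$.

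The extension can be chosen with a Lipschitz constant independent of $\sigma$. Indeed, by Ascoli's theorem, the null-homotopic boundary maps with a given Lipschitz bound are covered by finitely many small balls for the uniform distance, centred at such maps. Fix a Lipschitz extension of each centre, and join a given map to its centre by short geodesics in a collar of $\partial\sigma$.

Now $J_0(x):=j_\sigma(x)\chi(q_0(x))$, $x\in\sigma$, is well defined and has the required properties.

\emph{Case} (N2). Let $O$ be the set where $q_0(x)$ has $N_0$ eigenvalues below $\delta$. It is open and rotation invariant, so its components are spherical shells, which are simply connected. The corresponding real eigenvectors span a real vector bundle over $O$, which we can therefore orient. Every cell with $r_\sigma=N_0$ lies in $O$, and all its faces have rank $N_0$.

We repeat the construction, choosing $j_\sigma$ real on vertices and edges, and orientation preserving when $r_\sigma=N_0$. This is possible because $SO(N_0)$ and the real Stiefel manifolds with $r_\sigma<N_0$ are connected. On a square with $r_\sigma=N_0$, the boundary loop lies in $SO(N_0)\subset SU(N_0)$, so it is contractible in $U(N_0)$. On a cube with $r_\sigma=N_0$ we use $\pi_2(U(N_0))=0$. For $r_\sigma<N_0$ the complex Stiefel manifold is 2-connected. So there is again no obstruction.

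\emph{Case} (N3). Let $\Theta(x)$ be the spectral projection of $\tilde Q(x)$ for its $N_0$ lowest eigenvalues. It is Lipschitz on $\R^n$. For $\theta<1$ put $\mathsf Du(y)=\theta^{3p/2}u(\theta y)$. If $\tilde Q(x)=-\Delta_y+V(x)$, then
$$
\mathsf D\tilde Q(\theta x)\mathsf D^{-1}=-\theta^{-2}\Delta_y+\theta^{-1}V(x).
$$
So we can fix $\theta$ close to 1 with $\|\mathsf D\Theta(\theta x)\mathsf D^{-1}-\Theta(x)\|\le1/2$ for all $x$. The partial isometry $G(x)$ in the polar decomposition of $\Theta(x)\mathsf D\Theta(\theta x)$ maps $\Ran\Theta(\theta x)$ onto $\Ran\Theta(x)$, and is Lipschitz with some constant $L$. The products
$$
\Gamma_k(x)=G(x)G(\theta x)\cdots G(\theta^{k-1}x)\,(G(0)^*)^k
$$
map $\Ran\Theta(0)\simeq\C^{N_0}$ unitarily onto $\Ran\Theta(x)$. Their Lipschitz constants are at most $L/(1-\theta)$, and $\|\Gamma_{k+1}(x)-\Gamma_k(x)\|\le L\theta^k|x|$. If $\Gamma$ is their limit, we take $J_0=\Gamma^*\chi(q_0)$.
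\end{proof}

For complex $\mu$ we cannot take smooth functions of $q_\mu$. We use averages of Riesz projections instead. For $k=1,\dots,5$, apply Lemma \ref{Hreg}(c) to $I=(k\eps,(k+1)\eps)$. Grouping the terms of a fine periodic partition of unity, we get nonnegative $\varphi_0,\dots,\varphi_{N_0}\in C_b^\infty$ with sum 1, such that $\dist(t_i,\sigma(q_0(x)))\ge\eta$ within a fixed distance of $\Supp\varphi_i$. Let $\gamma_i$ be the boundary of the rectangle $\{-C\le\re\tau\le t_i,\ |\im\tau|\le1\}$, with $C$ large, and set
$$
a_k(x)=\sum_{j=0}^{N_0}\frac{\varphi_j(x)}{2\pi i}\oint_{\gamma_j}(\tau-q_\mu(x))^{-1}d\tau .
$$
This vanishes for $\rho\le4d$, so $a_k=\zeta_1a_k$. By (\ref{forms}), for small $\mu$ the resolvents are uniformly bounded from $\cE^{-1}$ to $\cE^1$ near $\Supp(\zeta_1\varphi_j)$. By Lemmas \ref{reg}(b) and \ref{Hreg}(a), $a_k:\cF^{-1}\to\cF^1$ is regular. The $a_k$ are holomorphic in $\mu$ and commute with $q_\mu$, and
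$$
a_k^\dagger=a_k,\qquad a_ja_k=a_ka_j=a_j\quad(j<k).
$$
At $\mu=0$, $a_k(x)$ is a function of $q_0(x)$ with values in $[0,1]$, equal to 1 on $(-\infty,k\eps]$ and to 0 on $[(k+1)\eps,\infty)$.

Mollify $J_0$ in $x$ at a small scale $\theta$, and multiply it on the right by $e^{\theta\Delta_y}$. The result $J_1$ vanishes for $\rho\le3d$, and the columns of $J_1^*$ belong to $C_b^\infty(\R^n;H^j)$ for every $j$. So $J_1:\cH\to\cN$ is regular. Since $\Theta_{6\eps}(x):\cE\to\cE^1$ is uniformly bounded, $(J_1-J_0)\Theta_{6\eps}\to0$ uniformly as $\theta\to0$. Taking first $\theta$ and then $\mu$ small, we can apply Lemma \ref{corr} with $a=a_4$ and $a'=a_5$. We obtain a fibred regular operator $J$, holomorphic in $\mu$.

Let $\mathfrak A$ be the closed commutative algebra, without unit, generated by the $a_j$ and $qa_j$ for $j\le3$. Its elements satisfy $Aa_4=a_4A=A$. By (\ref{iso}), the map
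$$
\vartheta(A):=JAJ^\dagger
$$
is multiplicative on $\mathfrak A$. The elements $a_{\rm s}=\sin(\frac\pi2a_2)$ and $a_{\rm c}=\cos(\frac\pi2a_2)-1$ of $\mathfrak A$ satisfy
$$
a_{\rm s}^2+2a_{\rm c}+a_{\rm c}^2=0,\qquad a_{\rm s}a_3=a_{\rm s},\qquad a_{\rm s}a_1=a_1,\qquad a_{\rm c}a_1=-a_1 .
$$
We define
\begin{gather*}
w=\begin{pmatrix}a_{\rm s}J^\dagger\\ 1+\vartheta(a_{\rm c})\end{pmatrix},\qquad
\cM=\Lambda+\delta+\vartheta\big((q-\delta)a_3\big),\\
\cM^\sharp=\Lambda+\delta+\vartheta\big((q-\delta)(a_3-a_1)\big).
\end{gather*}
Since $a_{\rm s}=a_3a_{\rm s}$ and $qa_j=a_4\,\zeta q\,a_j$, Lemma \ref{reg} shows that $w$ is a section of order 1 and that $\cM,\cM^\sharp\in C_b^\infty$. We have
\begin{gather*}
w^\dagger w=1+\vartheta(a_{\rm s}^2+2a_{\rm c}+a_{\rm c}^2)=1,\\
a_{\rm s}J^\dagger\cM=(\Lambda+\delta)a_{\rm s}J^\dagger+a_{\rm s}(q-\delta)a_3J^\dagger=Q_\mu a_{\rm s}J^\dagger,\\
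(1+\vartheta(a_{\rm c}))(\cM-\cM^\sharp)=\vartheta\big((q-\delta)(a_1+a_{\rm c}a_1)\big)=0 .
\end{gather*}
As $\cM^\sharp$ commutes with $\vartheta(a_{\rm c})$, this gives $w\cM=\bQ w$. Applying $\dagger$ completes the proof of (\ref{exact}).

We prove (\ref{low}) first at $\mu=0$. There $\vartheta$ is a $*$-homomorphism, and $\|(q-\delta)(a_3-a_1)\|\le\delta-\eps$. Hence $\cM^\sharp\ge\Lambda+\eps$. If $u\in\Ran\Theta_\eps(x)$, then $a_1u=u$, and so $wJu=(u,0)$. Thus $\ker\Pi$ is orthogonal to $\Ran\Theta_\eps\oplus0$, and $\bQ\ge\Lambda+\eps$ on $\ker\Pi$. Since $\Pi$ commutes with $\bQ$, we get $\bQ+C_0\Pi\ge\Lambda+\eps$ for $C_0$ large. A convex combination with the first inequality of (\ref{forms}) gives (\ref{low}) at $\mu=0$, with $3\eps/4$ in place of $\eps/2$. The case of small $\mu$ follows from the second inequality of (\ref{forms}), because $\Pi$ and $\cM^\sharp$ change by $\cO(|\mu|)$.

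Finally, $\bQ(x)$ is reduced by $\Pi(x)$. Its part in $\Ran\Pi(x)$ is similar to $\cM(x)$. By (\ref{low}), neither its part in $\ker\Pi(x)$ nor $\cM^\sharp(x)$ has spectrum in $\{\re\lambda\le\Lambda(x)\}$. This proves the last assertion.
\end{proof}

\section{The effective Hamiltonian for resonances}\label{s5}

We set $\Omega=\{z\in\C:\re z<\inf\Lambda\}$. The following is our main result.

\begin{theorem}\label{main}
Assume (\ref{A}), let $N$ be as in {\rm (N1)}, {\rm (N2)} or {\rm (N3)}, and let $R_0>0$. There are $\mu_0,h_0>0$ such that, for $|\mu|<\mu_0$, $0<h\le h_0$ and $z\in\Omega$, there is an operator
\begin{equation}\label{F}
F_\mu(z)=K_\mu+\cM_\mu(x)+h\sum_{k=1}^nA_{k,\mu}(x)hD_{x_k}+h^2B_\mu(z)
\end{equation}
on $L^2(\R^n;\C^N)$, with domain $H^2$, holomorphic in $(\mu,z)$, with the following properties.

{\rm (i)} The matrices $\cM_\mu$ and $A_{k,\mu}$ belong to $C_b^\infty(\R^n)$ and do not depend on $h$ or $z$. For $\rho(x)>0$, $\cM_\mu(x)$ and $Q_\mu(x)$ have the same spectrum in $\{\re\lambda\le\Lambda(x)\}$, with multiplicities. Moreover $F_\mu(z)^*=F_{\bar\mu}(\bar z)$.

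{\rm (ii)} One has
$$
z\in\sigma(H_\mu)\iff0\in\sigma(z-F_\mu(z)).
$$
A point $z_0\in\Omega$ is a discrete eigenvalue of $H_\mu$ if and only if it is a pole of finite rank of $(z-F_\mu(z))^{-1}$. Its algebraic multiplicity is then
$$
\frac1{2\pi i}\tr\oint_{z_0}(z-F_\mu(z))^{-1}(1-\partial_zF_\mu(z))\,dz .
$$

{\rm (iii)} Let $s\in C_b^\infty(\R^n;\R)$ satisfy $|\nabla s|\le R_0$ and $|\nabla s(x)|^2\le\Lambda(x)-\re z$ for all $x$; for instance $s=0$. Then
$$
e^{s/h}B_\mu(z)e^{-s/h}=\Op_h(b),\qquad b\sim\sum_{j\ge0}h^jb_j\quad\text{in }C_b^\infty(\R^{2n}),
$$
uniformly in $\mu$ and for $z$ bounded.
\end{theorem}

\begin{remark}
The principal symbol of $e^{s/h}F_\mu(z)e^{-s/h}$ is
\begin{equation}\label{symb}
f_{\mu,s}(x,\xi)=\big({}^t(1+\mu\,dv(x))^{-1}(\xi+i\nabla s(x))\big)^2+\cM_\mu(x).
\end{equation}
Near the collisions, $\cM_\mu(x)$ is the scalar $\Lambda(x)+\delta$.
\end{remark}

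\begin{proof}
We consider
$$
\bP:=H_\mu\oplus(K_\mu+\cM^\sharp):\hat\cH^1\to\hat\cH^{-1}.
$$
It is regular by Lemma \ref{Hreg}. By (\ref{low}) its second block has no spectrum in $\Omega$. So $\bP$ and $H_\mu$ have the same spectrum there, with the same multiplicities. We check the hypotheses of Proposition \ref{grushin}.

Let $f$ be a section of order 1. We have $hD_{x_k}\circ f=f\,hD_{x_k}+h(D_{x_k}f)$, and $W$ is bounded on the support of the first component of $f$. By (\ref{sec}), $f:\cN^1\to\hat\cH^1$ and $f^*:\hat\cH^1\to\cN^1$ are uniformly bounded. We apply this to $w$ and its iterated commutators, and use duality. It follows that $w:\cN^j\to\hat\cH^j$ and $w^\dagger:\hat\cH^j\to\cN^j$ are regular for $j=0,\pm1$.

By (\ref{Hmu}) and (\ref{exact}),
$$
\bP w-w(K_\mu+\cM)=K_\mu w-wK_\mu+h^2\Big(L_0+\sum_kD_{x_k}L_k\Big)w,
$$
where the $L_k$ act as $0$ on the second component. The terms of second order in $D_x$ cancel. Moving the remaining $D_{x_k}$ to the left and using (\ref{sec}), we find that the right-hand side equals $hT$, with
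\begin{equation}\label{T}
T=h\tau_0+\sum_{k=1}^nhD_{x_k}\circ\tau_k .
\end{equation}
Here $\tau_0$ is a section of order $-1$, and $\tau_1,\dots,\tau_n$ are sections of order 0. So $T:\cN\to\hat\cH^{-1}$ is regular, and (\ref{inter}) holds with $P=\bP$, $P^\flat=K_\mu+\cM$, $w'=w^\dagger$ and $T'=T^\dagger$.

We denote conjugation by $e^{s/h}$ by an index $s$. It leaves fibred operators unchanged and replaces $hD_x$ by $hD_x+i\nabla s$. It therefore preserves regularity of these operators and (\ref{inter}). Since $g_\mu=1+\cO(|\mu|)$,
$$
\re\la K_{\mu,s}u,u\ra\ge\tfrac12\|hD_xu\|^2-\big\||\nabla s|u\big\|^2-C|\mu|\,\|u\|^2 .
$$
After conjugation, the last term of (\ref{Hmu}) is $\cO(h)$ from $\cH^1$ to $\cH^{-1}$. Together with (\ref{low}) and the condition on $s$, this gives (\ref{coer}) for $\bP_s$ when $\mu$ and $h$ are small. The constants here, and the norms of $T_s$ and $(T^\dagger)_s$, depend on $s$ only through $R_0$.

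So Proposition \ref{grushin} applies to $\bP$ and to $\bP_s$. As $s$ is bounded, the two inverses are conjugate by $e^{s/h}$. We let $F_\mu(z)$ be the operator $F(z)$ obtained for $\bP$. By (\ref{T}), it has the form (\ref{F}) with
$$
A_k=w^\dagger\tau_k,\qquad B(z)=w^\dagger\Big(\tau_0+\sum_k(D_{x_k}\tau_k)\Big)-T^\dagger E(z)T .
$$
The $A_k$ and the first term of $B(z)$ are fibred and regular, so they are in $C_b^\infty$. The adjoint of $\cG(z)$ is the same operator at $(\bar\mu,\bar z)$. With Theorem \ref{elec}, this proves (i).

For (ii) we use the standard identities for a Grushin problem (see, e.g., \cite{SjZw}). The operators $z-\bP$ and $z-F(z)$ are simultaneously invertible, and
$$
(z-\bP)^{-1}=E_+(z-F(z))^{-1}E_--E,\qquad(z-F(z))^{-1}=w^\dagger(z-\bP)^{-1}w .
$$
For an operator associated with a closed sectorial form, invertibility from the form domain to its dual is the same as invertibility in the usual sense. This proves the equivalence, and the two inverses have the same poles of finite rank. Differentiating $\cG(z)^{-1}$ gives $E_-E_+=1-\partial_zF$. The formula for the multiplicity follows by taking the trace of the Riesz projection and using cyclicity.

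We turn to (iii). The operator $(T^\dagger)_sE_sT_s$ is regular on $\cN$. By Lemma \ref{reg}(c), it equals $\Op_h(b')$ with $b'$ bounded in $C_b^\infty$. It remains to prove the following.

\begin{lemma}
The symbol $b'$ has an asymptotic expansion in powers of $h$ in $C_b^\infty(\R^{2n})$.
\end{lemma}

\begin{proof}
Put $e_\xi=e^{ix\cdot\xi/h}$, $\tilde\xi=\xi+i\nabla s$ and $\hat\Pi=1-\Pi$. By (\ref{Hmu}),
$$
e_\xi^{-1}(\bP_s-z)e_\xi=P_0+hP_1+h^2P_2,\qquad P_0=\tilde\xi\cdot g_\mu\tilde\xi+\bQ-z .
$$
Here $P_1$ is a first-order differential operator in $(x,y)$, affine in $\xi$, and $P_2$ is a second-order one, independent of $\xi$.

Give $\cE^1\oplus\C^N$ the norm $(\|\nabla_yu\|^2+\la\xi\ra^2\|u\|^2)^{1/2}$, and its dual the dual norm. Let $\cS^{\pm1}$ consist of the families $f(\xi)$ of sections of order $\pm1$ such that each $\partial_\xi^\beta f$ is regular for these norms, uniformly in $\xi$. If $f\in\cS^1$, then $f$ is a section of order 1 and $\la\xi\ra f$ is one of order 0, uniformly in $\xi$ for the original norms. By (\ref{sec}), $P_1f$ and $P_2f$ are sections of order $-1$, again uniformly for the \emph{original} norms, and likewise for their $\xi$-derivatives. In particular they belong to $\cS^{-1}$.

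By (\ref{low}), $P_0+C_0\Pi$ is uniformly coercive for the new norm. It commutes with $\Pi$. For $f\in\cS^{-1}$ we have $\hat\Pi f=0$ where $\rho<4d$, since $\Pi=0\oplus1$ there. By Lemma \ref{reg}(b), the operator
$$
r:=\zeta_1(P_0+C_0\Pi)^{-1}\hat\Pi
$$
therefore maps $\cS^{-1}$ to $\cS^1$, and $w^\dagger rf=0$, $P_0rf=\hat\Pi f$.

Let $\phi$ be the translate to $x_0$ of a fixed function in $C_0^\infty(\R^n)$, with $\phi=1$ for $|x-x_0|\le2$. We identify a section with the row of its $N$ columns, and $\phi$ with $\phi I_N$. By (\ref{T}), $T_s(e_\xi\phi)=e_\xi(f_0+hf_1)$ with $f_0,f_1\in\cS^{-1}$. Set $f_j=0$ for $j\ge2$, $u_{-1}=u_{-2}=0$, and
$$
u_j=r(f_j-P_1u_{j-1}-P_2u_{j-2})\in\cS^1,\qquad u=\sum_{j<L}h^ju_j\quad(L\ge2).
$$
Then $w^\dagger u=0$, $u$ is supported over $\Supp\phi$, and
$$
\hat\Pi\big((\bP_s-z)e_\xi u-T_s(e_\xi\phi)\big)=h^Le_\xi\hat\Pi(P_1u_{L-1}+P_2u_{L-2}+hP_2u_{L-1}).
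$$
The right-hand side is $\cO(h^L)$ in $\hat\cF^{-1}\subset\hat\cH^{-1}$, uniformly in $x_0$ and $\xi$. We have $E_s=E_s\hat\Pi$, and $E_s(\bP_s-z)=1$ on $\ker w^\dagger$ by (\ref{left}). Hence $E_sT_s(e_\xi\phi)=e_\xi u+\cO(h^L)$ in $\hat\cH^1$, and
$$
e_\xi^{-1}\Op_h(b')(e_\xi\phi)=\Big(h\tau_0^\dagger+\sum_k\tau_k^\dagger(\tilde\xi_k+hD_{x_k})\Big)u+\cO(h^L)\quad\text{in }L^2 .
$$

For $|x-x_0|\le1$, the left-hand side is $b'(x,\xi)+\cO(h^\infty)$. The recursion is local in $x$, so the right-hand side there is $\sum_{j<L}h^jb_j'(x,\xi)+\cO(h^L)$, where the $b'_j$ are obtained by running the recursion with $\phi=1$. They belong to $C_b^\infty(\R^{2n})$ by the definition of $\cS^1$. Thus $b'-\sum_{j<L}h^jb'_j$ is bounded in $C_b^\infty$, and is uniformly $\cO(h^L)$ in $L^2$ of each unit ball of $\R^{2n}$. By interpolation it is $\cO(h^{L-1})$ in $C_b^\infty$. Since $L$ is arbitrary, the lemma follows.
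\end{proof}

This completes the proof of Theorem \ref{main}.
\end{proof}

\section{An energy-independent effective Hamiltonian}\label{s6}

In this section $\mu=0$.

\begin{theorem}\label{unitary}
Under the assumptions of Theorem \ref{main}, let $\lambda_0<\inf\Lambda$. For $h$ small enough, there is a selfadjoint operator
$$
F=-h^2\Delta_x+\cM_0(x)+h\sum_kA_{k,0}(x)hD_{x_k}+h^2\Op_h(b)
$$
on $\cN$, with $b$ bounded in $C_b^\infty(\R^{2n})$, and a regular contraction $\cU:\cH\to\cN$, such that
\begin{equation}\label{equiv}
f(H)=\cU^*f(F)\,\cU,\qquad f(F)=\cU f(H)\,\cU^*
\end{equation}
for every bounded Borel function $f$ vanishing on $(\lambda_0,\infty)$. The operator $\cU$ maps $\Ran\one_{(-\infty,\lambda_0]}(H)$ unitarily onto $\Ran\one_{(-\infty,\lambda_0]}(F)$.
\end{theorem}

\begin{remark}
Regularity includes $[x_k,\cU]=\cO(h)$, so $\cU$ respects the positions of the nuclei. We do not claim that $F$ is distortion analytic.
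\end{remark}

\begin{proof}
The operators $\bP$ and $F_1:=w^*\bP w$ are selfadjoint and at least $1-C$, for some $C$ independent of $h$. By (\ref{T}), $F_1$ is a differential operator of the announced form. By (\ref{inter}),
\begin{equation}\label{F1}
w^*\bP-F_1w^*=hT^*\hat\Pi .
\end{equation}

Let $\chi\in C_0^\infty((-\infty,\inf\Lambda))$, with an almost analytic extension $\tilde\chi\in C_0^\infty(\Omega)$. We use the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DiSj},
$$
\chi(\bP)=\frac1\pi\int\bar\partial\tilde\chi(z)\,(\bP-z)^{-1}\,d\re z\,d\im z .
$$
The $k$-fold commutators of the resolvent are $\cO(|\im z|^{-k-1})$ from $\hat\cH^{-1}$ to $\hat\cH^1$. So $\chi(\bP)$ is regular between these spaces. By (\ref{left}),
$$
\hat\Pi(\bP-z)^{-1}=E(z)-hE(z)Tw^*(\bP-z)^{-1}.
$$
The first term is holomorphic in $\Omega$ and does not contribute to the integral. Hence
\begin{equation}\label{small}
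h^{-1}\hat\Pi\chi(\bP):\hat\cH^0\to\hat\cH^1\quad\text{is regular.}
\end{equation}

Choose such functions $\chi_1,\dots,\chi_4$ with values in $[0,1]$, with $\chi_1=1$ on $[-C,\lambda_0]$ and $\chi_{j+1}=1$ on $\Supp\chi_j$. We apply Lemma \ref{corr} with $J_1=w^*$, $a=\chi_3(\bP)$ and $a'=\chi_4(\bP)$. Here $R=-(\hat\Pi a')^*\hat\Pi a'$, so $h^{-2}R$ and $h^{-2}S$ are regular. We set
$$
\cV=w^*(1+aS)\chi_2(\bP),\qquad G=\cV\bP-F_1\cV .
$$
By (\ref{iso}), $\cV^*\cV=\chi_2(\bP)^2$. By (\ref{F1}),
$$
G=hT^*\hat\Pi\chi_2(\bP)+w^*aS\,\bP\chi_2(\bP)-(w^*\bP a-hT^*\hat\Pi a)S\chi_2(\bP).
$$
So $h^{-2}G:\hat\cH^0\to\cN$ is regular, by (\ref{small}). In particular, $\cV$ takes its values in the domain of $F_1$. The operator $\cV^*G=\bP\chi_2(\bP)^2-\cV^*F_1\cV$ is selfadjoint. Therefore
$$
F:=F_1+G\cV^*+\cV G^*-\cV(\cV^*G)\cV^*
$$
is selfadjoint, and it has the announced form by Lemma \ref{reg}(c).

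Let $\cL=\Ran\one_{\Supp\chi_1}(\bP)$. For $u\in\cL$ we have $\cV^*\cV u=u$. Since $G^*\cV=\cV^*G$, it follows that
$$
F\cV u=F_1\cV u+Gu=\cV\bP u .
$$
So $\cV\cL$ reduces $F$, and $\cV$ is a unitary equivalence between $\bP|_{\cL}$ and $F|_{\cV\cL}$.

It remains to exclude low spectrum of $F$ on $(\cV\cL)^\perp$. By (\ref{F1}),
$$
(F_1-z)^{-1}-w^*(\bP-z)^{-1}w=h(F_1-z)^{-1}T^*\hat\Pi(\bP-z)^{-1}w .
$$
Since $F-F_1$ and $S$ are $\cO(h^2)$, the Helffer--Sj\"ostrand formula gives
$$
\chi_1(F)=\cV\chi_1(\bP)\cV^*+\cO(h).
$$
The first term on the right vanishes on $(\cV\cL)^\perp$. Thus $\|\chi_1(F)\|<1$ on that subspace for small $h$, and $F$ has no spectrum in $(-\infty,\lambda_0]$ there.

We conclude that $f(F)=\cV f(\bP)\cV^*$, and hence $\cV^*f(F)\cV=f(\bP)$. As $f(\bP)=f(H)\oplus0$, we can take for $\cU$ the restriction of $\cV$ to $\cH$.
\end{proof}

Theorem \ref{unitary} applies to every $\lambda_0<\Sigma$. Above $\Sigma$ it fails, even if $N$ may depend on $h$.

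\begin{proposition}\label{sharp}
Let $\lambda_0>\Sigma$ and let $h$ be small enough. Let $N$ be any integer, and let $F$ be a lower semibounded selfadjoint operator with form domain $H^1(\R^n;\C^N)$. Then there is no bounded $\cU:\cH\to\cN$ with bounded commutators $[x_k,\cU]$ such that
$$
\one_{(-\infty,\lambda_0]}(H)=\cU^*\one_{(-\infty,\lambda_0]}(F)\,\cU .
$$
\end{proposition}

\begin{proof}
Suppose that $\cU$ exists, and let $\phi\in C_0^\infty(\R^n)$. Then $\la x\ra\cU\phi$ is bounded, and $\one_{(-\infty,\lambda_0]}(F)\la x\ra^{-1}$ is compact by Rellich's theorem. So $\one_{(-\infty,\lambda_0]}(H)\phi$ is compact.

Choose $x_0$ and $\eta>0$ with $\Sigma(x_0)<\lambda_0-2\eta$. There is an orthonormal sequence $\psi_j$ with $\la Q(x_0)\psi_j,\psi_j\ra\le\lambda_0-2\eta$, and it is bounded in $\cE^1$. Fix a normalised $g\in C_0^\infty(\R^n)$ supported close enough to $x_0$. For small $h$, the functions $u_j=g\otimes\psi_j$ satisfy $\la Hu_j,u_j\ra\le\lambda_0-\eta$ for all $j$. They tend weakly to 0. Taking $\phi=1$ on $\Supp g$, we get $\one_{(-\infty,\lambda_0]}(H)u_j\to0$. As $H$ is bounded below, $\liminf\la Hu_j,u_j\ra\ge\lambda_0$, a contradiction.
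\end{proof}

\section{Applications}\label{s7}

\subsection{Arbitrary molecules}
For $\lambda<\Sigma$, let
$$
N(\lambda)=\sup_x\rank\one_{(-\infty,\lambda]}(Q(x)).
$$
This is a finite, nondecreasing, integer-valued function, by Proposition \ref{finite}. Given $\lambda_0<\Sigma$, it has a constant value $N(\lambda_0+)$ on some interval $(\lambda_0,\lambda_0+2\delta]$. We may assume that this value is not zero. Taking $\Lambda=\lambda_0+\delta$, we obtain the following.

\begin{corollary}
For every Hamiltonian (\ref{H}) and every $\lambda_0<\Sigma$, Theorem \ref{main} holds on a neighbourhood of $\{\re z\le\lambda_0\}$, and Theorem \ref{unitary} holds, with $N=N(\lambda_0+)+\lfloor n/2\rfloor$. In the diatomic case one can take $N=N(\lambda_0+)$, which is the least size compatible with Theorem \ref{main}{\rm (i)}.
\end{corollary}

With one electron, $\Sigma(x)=W(x)$ and $\Sigma=0$. All negative energies are then covered, for any number of nuclei. This includes ${\rm H}_2^+$, whose two lowest levels have the same limit at infinity \cite{MoSi}.

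\subsection{The setting of Martinez and Sordoni}
In \cite{MaSo2}, $N$ levels of a diatomic molecule are kept, and conditions (2.2) of that paper place the next min-max value $\lambda_{N+1}(x)$ uniformly above $\lambda_0$. For any large $C$, the function $\min(\lambda_{N+1},C)$ is radial and bounded, and it is Lipschitz by the proof of Lemma \ref{Hreg}(b). For small $\delta$, let $\Lambda$ be a radial mollification of $\min(\lambda_{N+1},C)-3\delta$, within $\delta$ of this function. Then (\ref{A}) holds with $N_0=N$, and (N2) applies.

Theorem \ref{main} thus gives an effective Hamiltonian of the same size as \cite[Theorem 4.1]{MaSo2}, with weights allowed up to the same next level. The singular term and the $\cO(h^\infty)$ remainder of that theorem are absent, and neither of its separation hypotheses is used.

\subsection{WKB functions}
Let $s$ be as in Theorem \ref{main}(iii). Let $a\sim\sum_kh^{k/2}a_k$ in $C^\infty(\R^n;\C^N)$, with support in a fixed compact set, which may contain collisions. Since $e^{s/h}F_\mu(z)e^{-s/h}$ is pseudodifferential and its symbol has an expansion in $h$, the function $e^{s/h}F_\mu(z)(ae^{-s/h})$ has an expansion of the same type as $a$. Its leading term is $f_{\mu,s}(x,0)a_0(x)$, with $f_{\mu,s}$ given by (\ref{symb}).

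\subsection{Evolution and resolvent}
Let $\lambda_0<\Sigma$. By (\ref{equiv}),
$$
e^{-itH/h}u=\cU^*e^{-itF/h}\,\cU u\qquad\text{for all } t\in\R \text{ and } u\in\Ran\one_{(-\infty,\lambda_0]}(H).
$$
In contrast with \cite[Theorem 2.1]{MaSo1}, there is no error term, no gap condition and no restriction on the time. That theorem, on the other hand, also applies to an isolated group of excited levels, and at higher energies.

Similarly, $(H-z)^{-1}-\cU^*(F-z)^{-1}\cU$ extends holomorphically to $\C\setminus[\lambda_0,\infty)$. So $\la(H-z)^{-1}u,u'\ra$ continues meromorphically across a part of $(-\infty,\lambda_0)$ exactly when $\la(F-z)^{-1}\cU u,\cU u'\ra$ does, and the two continuations have the same poles.

\end{document}
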